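\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title{Edge Preserving Maps of the Sphere Graphs and of the Dual Graphs of Outer Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be the connected sum of $n$ copies of $S^1\times S^2$ with $s$ open balls removed, where $2n+s\geq 5$. We show that every edge preserving map from the sphere graph of $M$ to a sphere graph of no larger complexity is induced by a homeomorphism. In particular, for $n\geq 3$ the only endomorphisms of the free splitting graph of $F_n$ are the elements of $\Out(F_n)$. The same holds for the nonseparating free splitting graph. For the flip graph of maximal sphere systems we classify the edge preserving maps with no restriction on the complexity of the target: all of them come from embeddings of manifolds.
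\end{abstract}

{\small Key words: Automorphisms of free groups, sphere graphs, Outer space, edge preserving maps

MSC: 20F65, 20F28, 05C60}

\section{Introduction}

Let $M=M_{n,s}$ be the connected sum of $S^3$ and $n$ copies of $S^1\times S^2$, with $s$ open balls removed. The letters $M$ and $M'$ always denote manifolds of this kind with $2n+s\geq 3$. The \emph{complexity} of $M$ is $\xi(M)=3n+s-3$. A \emph{sphere} in $M$ is the isotopy class of an embedded $2$-sphere which neither bounds a ball nor is parallel to the boundary. The spheres are the vertices of the \emph{sphere graph} $\cS(M)$, and two distinct spheres are adjacent if they have disjoint representatives. The nonseparating spheres span a subgraph $\cN(M)$. When $s=0$, the graph $\cS(M)$ is the free splitting graph of the free group $F_n$, and homeomorphisms act on it through $\Out(F_n)$, see \cite{L}, \cite{AS}.

A map between graphs is \emph{edge preserving} if it sends adjacent vertices to adjacent vertices. Such a map may identify vertices, even two neighbours of one vertex. Our first result is the following.

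\begin{theorem}\label{T1}
Suppose that $2n+s\geq 5$ and $\xi(M')\leq\xi(M)$. Then every edge preserving map $\cS(M)\to\cS(M')$ is induced by a homeomorphism $M\to M'$. In particular, for $n\geq 3$ every edge preserving self-map of the free splitting graph of $F_n$ is induced by an element of $\Out(F_n)$.
\end{theorem}

We deduce this from a theorem in which the target is arbitrary. A \emph{sphere system} is a possibly empty set $Q$ of pairwise adjacent spheres. We write $M|Q$ for $M$ cut along $Q$, and call its components \emph{pieces}. A copy of $M_{0,3}$ is a \emph{pair of pants}, and a maximal sphere system is a \emph{pants decomposition}. The pants decompositions are the vertices of the \emph{flip graph} $\cF(M)$, two of them being adjacent if they differ in exactly one sphere. For $s=0$ this is the dual graph of the top dimensional simplices of the Outer space of Culler--Vogtmann \cite{CV}, with separating edges allowed, and $\Out(F_n)$ acts on it properly and cocompactly. For $n=0$ it is the nearest neighbour interchange graph of trivalent trees with $s$ labelled leaves.

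Let $Q$ be a sphere system in $M'$, let $h$ be a homeomorphism from $M$ onto a piece of $M'|Q$, and suppose that all the other pieces are pairs of pants. Then $P\mapsto h(P)\cup Q$ is an edge preserving map $\cF(M)\to\cF(M')$. We call these maps \emph{geometric}.

\begin{theorem}\label{T2}
If $2n+s\geq 5$, then for every $M'$, every edge preserving map $\cF(M)\to\cF(M')$ is geometric. In particular, for $n\geq 3$ and $m\neq n$ there is no edge preserving map $\cF(M_{n,0})\to\cF(M_{m,0})$.
\end{theorem}

The last statement holds although $\Out(F_n)$ embeds in $\Out(F_m)$ for certain $m>n$, see \cite{BV}. We also prove a finite version of both theorems, and a version for nonseparating spheres.

\begin{theorem}\label{T3}
If $2n+s\geq 6$, then $\cS(M)$ and $\cF(M)$ are increasing unions of finite subgraphs $Z_k$ and $X_k$, which do not depend on $M'$, such that Theorem \ref{T1} holds for maps defined only on $Z_k$, and Theorem \ref{T2} holds for maps defined only on $X_k$.
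\end{theorem}

\begin{theorem}\label{T4}
If $n\geq 3$, then every edge preserving self-map of $\cN(M_{n,0})$ is induced by an element of $\Out(F_n)$.
\end{theorem}

For curve graphs of surfaces, Ivanov \cite{Iv} showed that automorphisms come from homeomorphisms. Shackleton \cite{Sh} extended this to locally injective maps, and Aramayona--Leininger \cite{AL} found exhaustions by finite rigid sets. Hern\'andez Hern\'andez \cite{He1}, \cite{He2} and Irmak \cite{Ir} removed the injectivity assumption. For targets of arbitrary complexity, Aramayona \cite{A} classified the locally injective maps of pants graphs, and Aramayona--Koberda--Parlier \cite{AKP} classified the injective maps of flip graphs of triangulations. Each of these results excludes some small surfaces.

For free groups of rank at least three, Aramayona--Souto \cite{AS} determined the automorphisms of $\cS(M_{n,0})$, and Pandit \cite{P} those of $\cN(M_{n,0})$. Hensel--Horbez--Wade \cite{HHW} treated injective self-maps of a variant of $\cN(M_{n,0})$ with fewer edges, which we do not consider. The closest result to ours is due to Bering--Leininger \cite{BL}, who exhausted $\cS(M_{n,0})$ by finite sets that are rigid for locally injective maps. Hill--Kopreski--Rechkin--Shaji--Udall \cite{HKRSU} studied rigidity for manifolds with boundary and of infinite type. Theorems \ref{T1} and \ref{T3} remove local injectivity from the theorem of Bering--Leininger. When $n=0$, the sphere graph is essentially the total Kneser graph studied by Gaster--Greene--Vlamis \cite{GGV}, and we claim no novelty for its self-maps.

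Our method comes from Irmak's paper \cite{Ir}. An edge preserving map sends pants decompositions to pants decompositions. So two vertices which complete the same system to a pants decomposition have images which either coincide or intersect, and a few more vertices rule out the first possibility. One then recovers the dual graph of a pants decomposition, determines the map on a finite set, and moves through overlapping copies of that set. For spheres, the vertices which prevent collapsing form a Petersen graph. If the target is larger, one can no longer begin by counting spheres. In its place we use the fact that the Petersen graph has no proper $3$-edge-colouring (Lemma \ref{snark}). That lemma is related to Mkrtchyan's theorem \cite{Mk} on the cubic graphs which colour the Petersen graph.

The hypotheses of Theorem \ref{T1} are needed. If $2n+s=4$, then $\cS(M)$ is three isolated vertices, an infinite tree, or the Farey graph with a triangle attached along each edge, see \cite{BL}. These graphs retract onto a vertex, an edge and a triangle, respectively. If $2n+s=3$, there is at most one sphere. Finally, for $s\geq 1$ the graph $\cS(M_{n,s+1})$ contains the cone over $\cS(M_{n,s})$, and the inclusion stays edge preserving if we redirect any one vertex to the cone point.

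\section{Edge Preserving Maps of $\cF(M)$ when $n=0$, $s\geq 5$}

We begin with definitions and lemmas which apply to all $M$ and $M'$. The assumption $n=0$ enters in Theorem \ref{tree}. The \emph{link} $\Lk(Q)$ of a sphere system $Q$ is the subgraph of $\cS(M)$ spanned by the spheres adjacent to every member of $Q$. We use the following known facts.

\begin{itemize}
\item[(F1)] A sphere system has pairwise disjoint representatives, unique up to isotopy, and $\Lk(Q)$ is the join of the sphere graphs of the pieces of $M|Q$. A pants decomposition has $\xi(M)$ spheres and cuts $M$ into $2n+s-2$ pairs of pants. See \cite{L}, \cite{Ha}, \cite{AS}.
\item[(F2)] The spheres of $M_{0,s}$ correspond to the partitions of the set of boundary components into two parts of size at least two. Adjacent spheres correspond to nested partitions. For $s\geq 5$, every automorphism of $\cS(M_{0,s})$ is induced by a homeomorphism. See \cite[Section 2]{BL} and \cite{AP}.
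\item[(F3)] For $n\geq 1$, the poset of sphere systems whose pieces are all simply connected is connected, and indeed contractible. See \cite{Ha}.
\end{itemize}

The \emph{dual graph} $\Gamma_P$ of a pants decomposition $P$ has a vertex for each pair of pants and an edge for each sphere of $P$. The three boundary components of a pair of pants are the \emph{ends} at that vertex. Each end is an end of an edge or a component of $\partial M$.

Let $e\in P$. If $e$ is a loop of $\Gamma_P$, then it is the only sphere in $\Lk(P\setminus\{e\})=\cS(M_{1,1})$. Otherwise this link is $\cS(M_{0,4})=\{e,e',e''\}$. These three spheres correspond to the three ways of pairing the four other ends at the endpoints of $e$. We call $e'$ and $e''$ the \emph{flips} of $e$ in $P$. The three pants decompositions containing $P\setminus\{e\}$ form a triangle $\Delta(P,e)$ in $\cF(M)$, and we call $\{e,e',e''\}$ its \emph{triple}.

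Two edges $e,f\in P$ which are not loops are \emph{independent}, \emph{consecutive} or \emph{parallel} if they have $0$, $1$ or $2$ common endpoints. For any distinct $e,f\in P$, the link of $\sigma=P\setminus\{e,f\}$ is one of the following:
\begin{itemize}
\item the Petersen graph $\Pi=\cS(M_{0,5})$, if $e,f$ are consecutive;
\item $K_{3,3}$, if $e,f$ are independent;
\item a forest, namely $K_{1,1}$, $K_{1,3}$ or $\cS(M_{1,2})$, in the remaining cases.
\end{itemize}
To see that $\cS(M_{1,2})$ has no cycle, note that its separating spheres have valence one. Coorient the other spheres by a generator of $H_1(M_{1,2})$, and fix an arc joining the two boundary components. If a nonseparating sphere meets this arc algebraically $j$ times, then its two nonseparating neighbours meet it $j-1$ and $j+1$ times.

The pants decompositions containing $\sigma$ span a subgraph $R(\sigma)$ of $\cF(M)$, which is the line graph of $\Lk(\sigma)$.

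We need some standard properties of $\Pi$, see \cite{HS}. It has girth five and no proper $3$-edge-colouring. Two distinct nonadjacent vertices have exactly one common neighbour. Any edge and any vertex lie on a common pentagon. Every isomorphism between two pentagons, or between two hexagons, of $\Pi$ extends to an automorphism.

Given two boundary components $u,v$ of $M_{0,s}$, we call a pants decomposition \emph{linear} if each of its spheres separates $u$ from $v$.

\begin{lemma}\label{linear}
\begin{itemize}
\item[(i)] Any pants decomposition of $M_{0,s}$ can be made linear by flips, each of which replaces a sphere not separating $u$ from $v$ by one that does.
\item[(ii)] The linear pants decompositions span a connected subgraph of $\cF(M_{0,s})$.
\item[(iii)] $\cF(M)$ is connected for every $M$.
\end{itemize}
\end{lemma}

\begin{proof}
If $P$ is not linear, then some edge of the tree $\Gamma_P$ has exactly one endpoint on the path from $u$ to $v$. Either flip of this edge separates $u$ from $v$, which gives (i). Linear pants decompositions correspond to the orderings of the other $s-2$ boundary components. Transposing two successive terms is a flip, which gives (ii). So (iii) holds for $n=0$. It follows that the pants decompositions of any $M$ which contain a given system with simply connected pieces span a connected subgraph. Now (iii) follows from (F3).
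\end{proof}

\begin{lemma}\label{cycles}
The following hold in every flip graph.
\begin{itemize}
\item[(i)] Each edge lies in exactly one triangle, and each triangle has the form $\Delta(P,e)$.
\item[(ii)] If $P,P''$ are distinct, nonadjacent, and have a common neighbour $P'$, then they differ in exactly two spheres and $P\cap P''\subset P'$.
\item[(iii)] An induced $4$-cycle comes from a $4$-cycle in a link $\Lk(\sigma)\cong K_{3,3}$. An induced $5$-cycle comes from a pentagon in a link $\Lk(\sigma)\cong\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $e',f'$ be flips of distinct spheres $e,f\in P$. The two resulting pants decompositions can be adjacent only if $e'=f'$. But then $e'$ would be adjacent to every sphere of $P$, which contradicts maximality.

(ii) The set $P\setminus P''$ has at least two elements, and it lies in the union of the singletons $P\setminus P'$ and $P'\setminus P''$. So it equals this union, and both claims follow.

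(iii) An induced cycle of length at least four in a line graph comes from a cycle of the same length. By the list of links above, it therefore suffices to show that our cycle lies in some $R(\sigma)$. For a $4$-cycle this follows from (ii).

Let $(P_i)_{i\in\mathbb{Z}/5}$ be an induced $5$-cycle. For a sphere $x$ which lies in some but not all of the $P_i$, put $I(x)=\{i: x\in P_i\}$. By (ii), if $i-1$ and $i+1$ are in $I(x)$, then so is $i$. Also $I(x)\neq\{i\}$, since otherwise $P_{i-1}$ and $P_{i+1}$ would both contain $P_i\setminus\{x\}$. Thus $I(x)$ is a cyclic interval with two or three elements. For each $i$, exactly one of these intervals starts at $i$ and exactly one stops at $i$. So if the interval starting at $i$ has three elements, then so does the one starting at $i+1$. Hence all five intervals have the same size. If this size were three, any two intervals would meet, and $P_0\cup\dots\cup P_4$ would be a sphere system larger than $P_0$. So the size is two, and $\sigma=\bigcap P_i$ omits exactly two spheres of each $P_i$.
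\end{proof}

Let $\varphi$ be an edge preserving map to $\cF(M')$ from a subgraph of $\cF(M)$ containing $\Delta(P,e)$. By Lemma \ref{cycles}(i), there is a unique sphere $\varphi_P(e)\in\varphi(P)$ such that
\[
\varphi(\Delta(P,e))=\Delta(\varphi(P),\varphi_P(e)).
\]
We say that $\varphi$ is \emph{standard} on $R(\sigma)$ if there are a sphere system $\sigma'$ in $M'$ and an isomorphism $\theta:\Lk(\sigma)\to\Lk(\sigma')$ with
\[
\varphi(\sigma\cup\{x,y\})=\sigma'\cup\{\theta(x),\theta(y)\}
\]
for every edge $\{x,y\}$ of $\Lk(\sigma)$. Suppose this holds for $\sigma=P\setminus\{e,f\}$, where $e,f$ are consecutive or independent. Then $\varphi_P(e)=\theta(e)$. In particular $\varphi_P(e)\neq\varphi_P(f)$, and $\varphi_P(e)$ does not change when $f$ is flipped.

\begin{lemma}\label{snark}
If $\Lk(\sigma)\cong\Pi$, then every edge preserving map $\varphi:R(\sigma)\to\cF(M')$ is standard.
\end{lemma}

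\begin{proof}
We regard $\varphi$ as a function on the edges of $\Pi$. Each pentagon of $\Pi$ gives a closed walk of length five in $\cF(M')$.

Suppose first that for some pentagon $C$ this walk is an induced $5$-cycle. By Lemma \ref{cycles}(iii), there is a standard map $\psi:R(\sigma)\to R(\sigma')$ which agrees with $\varphi$ on the edges of $C$. By Lemma \ref{cycles}(i), the two maps also agree on the five edges which leave $C$. Each remaining edge $c$ joins two of these five, say $a$ and $b$, and $a,b$ are disjoint. By Lemma \ref{cycles}(ii), $\varphi(c)$ contains $\sigma'$. So it is an edge of $\Lk(\sigma')$ which meets both $\psi(a)$ and $\psi(b)$. There is only one such edge, since the girth is five. Hence $\varphi=\psi$.

Suppose now that no pentagon gives an induced $5$-cycle. We will reach a contradiction. The three edges at a vertex $x$ of $\Pi$ are sent to a triangle, whose triple we denote by $T_x$.

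We claim that $T_x$ takes at most two values on each pentagon. Let $P_0,\dots,P_4$ be the closed walk. The values in question are the triples of the triangles containing its five edges. After renumbering, $P_0$ and $P_2$ are equal or adjacent, so the edges $P_0P_1$ and $P_1P_2$ lie in one triangle $\Delta$. If $P_0=P_2$, then the other three edges form a triangle, and the claim holds. Otherwise $P_0P_2$ is an edge of $\Delta$, and it suffices to consider the closed walk $P_0,P_2,P_3,P_4$. If two opposite vertices of this walk are equal or adjacent, then its edges lie in at most two triangles. If not, it is an induced $4$-cycle, and by Lemma \ref{cycles}(iii) its triples are the two sides of a $K_{3,3}$. This proves the claim.

If $T_x$ is not constant, choose adjacent vertices $x,y$ with $T_x\neq T_y$. Every vertex lies on a pentagon through the edge $\{x,y\}$. So in all cases at most two triples occur on the whole of $\Pi$. We can therefore choose a function $w$ from the spheres of $M'$ to $\mathbb{Z}/3$ which is injective on every $T_x$. Give each edge $a$ of $\Pi$ the colour
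\[
\sum_{z\in\varphi(a)}w(z)\in\mathbb{Z}/3.
\]
The images of the three edges at $x$ differ only in which member of $T_x$ they contain, so these edges get different colours. This is a proper $3$-edge-colouring of $\Pi$, a contradiction.
\end{proof}

\begin{lemma}\label{square}
Let $e,f\in P$ be independent, let $\sigma=P\setminus\{e,f\}$, and let $\varphi:R(\sigma)\to\cF(M')$ be edge preserving. If $\varphi_P(e)\neq\varphi_P(f)$, then $\varphi$ is standard.
\end{lemma}

\begin{proof}
Write the vertices of $R(\sigma)$ as an array $P_{ij}$, $0\leq i,j\leq 2$, whose rows and columns are the triangles, with $P_{00}=P$. Since $\varphi(P_{11})\neq\varphi(P_{12})$, we may assume that $\varphi(P_{11})\neq\varphi(P)$. The vertices $\varphi(P_{10})$ and $\varphi(P_{01})$ lie in different triangles through $\varphi(P)$, so they are distinct and nonadjacent by Lemma \ref{cycles}(i). The vertices $\varphi(P)$ and $\varphi(P_{11})$ are also nonadjacent, since an edge between them would lie in two triangles. Thus these four vertices form an induced $4$-cycle. By Lemma \ref{cycles}(iii), $\varphi$ agrees with a standard map on $P_{00},P_{01},P_{10},P_{11}$. The other five vertices are obtained by successively completing edges to triangles, so the two maps agree on them too.
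\end{proof}

\begin{theorem}\label{tree}
If $M=M_{0,s}$ with $s\geq 5$, then every edge preserving map $\varphi:\cF(M)\to\cF(M')$ is geometric.
\end{theorem}

\begin{proof}
We first show that $\varphi$ is standard on $R(P\setminus\{e,f\})$ for all $P$ and all distinct $e,f\in P$. We use induction on the number $k$ of edges between $e$ and $f$ in the tree $\Gamma_P$. The case $k=0$ is Lemma \ref{snark}. If $k\geq 1$, let $g$ be the edge next to $e$ on the path to $f$. One of the flips of $g$ gives a pants decomposition $P'$ with only $k-1$ edges between $e$ and $f$. The induction hypothesis applies to the pairs $e,g$ and $g,f$ in $P$, and to the pair $e,f$ in $P'$. It gives
\[
\varphi_P(e)=\varphi_{P'}(e)\neq\varphi_{P'}(f)=\varphi_P(f),
\]
and Lemma \ref{square} completes the induction.

By Lemma \ref{linear}(iii), applied to the pieces of $M|\{e\}$, any two pants decompositions containing $e$ are related by flips of other spheres. Hence $\lambda(e)=\varphi_P(e)$ does not depend on $P$. The map $\lambda$ is injective on each $P$, so it is an edge preserving map $\cS(M)\to\cS(M')$. The system $Q=\varphi(P)\setminus\lambda(P)$ is unchanged by a flip, so it does not depend on $P$ either.

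Consecutive edges of $\Gamma_P$ go to consecutive edges, because such pairs are characterized by having link $\Pi$. So the edges $\lambda(P)$ form a connected subgraph of $\Gamma_{\varphi(P)}$. Therefore $M'|Q$ has one piece $L$ of complexity $s-3$, and its other pieces are pairs of pants.

Consider the map $P\mapsto\lambda(P)$ from $\cF(M)$ to $\cF(L)$. Every sphere of $\lambda(P)$ has two flips, and both resulting pants decompositions are in the image. Since $\cF(L)$ is connected, this map is onto, and no pants decomposition of $L$ has a loop. If $L$ were not simply connected, we could cut it along a nonseparating sphere and put the two new boundary components on one pair of pants, which would produce a loop. Hence $L\cong M_{0,s}$.

Now $\lambda:\cS(M)\to\cS(L)$ is an edge preserving map between isomorphic finite graphs which is onto on vertices. So it is an isomorphism. By (F2) it is induced by a homeomorphism $h:M\to L$, and $\varphi(P)=h(P)\cup Q$.
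\end{proof}

\section{Edge Preserving Maps of $\cF(M)$ when $2n+s\geq 5$}

Throughout this section $r=2n+s\geq 5$, so every dual graph $\Gamma_P$ has at least three vertices. An edge of $\Gamma_P$ is \emph{terminal} if it is the only non-loop edge at one of its endpoints.

\begin{lemma}\label{unique}
Let $\alpha,\beta:\cF(M)\to\cF(M')$ be geometric. Suppose that for some $P$ we have $\alpha(P)=\beta(P)$, that $\alpha_P(e)=\beta_P(e)$ for every non-loop $e\in P$, and that $\alpha=\beta$ on $\Delta(P,e)$ for every terminal $e\in P$. Then $\alpha=\beta$.
\end{lemma}

\begin{proof}
The homeomorphisms defining $\alpha$ and $\beta$ give two injections from the vertices and ends of $\Gamma_P$ to those of $\Gamma_{\alpha(P)}$. We show that they are equal.

The graph $\Gamma_P$ has a pair of consecutive edges. Both injections send their common endpoint to the unique common endpoint of their images. Agreement at one endpoint of a non-loop edge implies agreement at the other. So the injections agree on all vertices, and on all ends of non-loop edges. At a vertex with at least two non-loop edges, they then agree on all three ends.

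Let $v$ be a vertex with only one non-loop edge $e$. The other endpoint $u$ of $e$ has at least two non-loop edges, so the injections agree on the ends at $u$. A flip of $e$ pairs the two remaining ends at $v$ with the two remaining ends at $u$. Since $\alpha$ and $\beta$ agree on this flip, the injections agree on the ends at $v$.

Any flip in $P$ is determined by a pairing of ends. So $\alpha(P')=\beta(P')$ for each neighbour $P'$ of $P$. The two injections for $P'$ are again equal, because all ends of $\Gamma_{P'}$ other than those of the new edge are ends of $\Gamma_P$. The lemma follows since $\cF(M)$ is connected.
\end{proof}

A \emph{cut system} is a system $Y$ of $n$ spheres with connected complement. Then $M|Y\cong M_{0,r}$, and each $y\in Y$ gives two boundary components $y^+,y^-$ of $M|Y$. A subset $Y$ of a pants decomposition $P$ is a cut system exactly when $P\setminus Y$ is a spanning tree of $\Gamma_P$. The pants decompositions containing $Y$ span a finite subgraph $\cF_Y\cong\cF(M|Y)$ of $\cF(M)$. We call $P\in\cF_Y$ \emph{$y$-linear} if $P\setminus Y$ is linear with respect to $y^+,y^-$. In that case $y$ and the edges of $P\setminus Y$ form a cycle of length $r-2$ in $\Gamma_P$.

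If a sphere $y'$ of $M|Y$ separates $y^+$ from $y^-$, then
\[
Y(y,y')=(Y\setminus\{y\})\cup\{y'\}
\]
is again a cut system, which we call an \emph{exchange} of $Y$. Let $X_Y$ be the union of $\cF_Y$ and the graphs $\cF_{Y'}$ for all exchanges $Y'$ of $Y$. This is a finite graph. It contains $\Delta(P,e)$ whenever $P\in\cF_Y$ and $e\in P$ is not a loop.

\begin{lemma}\label{glue}
Let $\varphi:X_Y\to\cF(M')$ be edge preserving. There is a geometric map $\alpha:\cF(M)\to\cF(M')$ such that $\varphi(P)=\alpha(P)$ and $\varphi_P(e)=\alpha_P(e)$ for all $P\in\cF_Y$ and all non-loop $e\in P$.
\end{lemma}

\begin{proof}
By Theorem \ref{tree}, there are a system $Q_0$ in $M'$ and a homeomorphism $h$ from $M|Y$ onto a piece of $M'|Q_0$ such that
\[
\varphi(P)=h(P\setminus Y)\cup Q_0\qquad\text{for all }P\in\cF_Y.
\]
The same theorem applies to the restriction of $\varphi$ to $\cF_{Y'}$, for each exchange $Y'$.

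Fix $y\in Y$, and consider those $P\in\cF_Y$ in which $y$ is not a loop. They are the ones containing a sphere which separates $y^+$ from $y^-$. We claim that $\varphi_P(y)$ is the same for all of them. They are connected to each other by the flips of Lemma \ref{linear}(i) and (ii). Each such flip leaves in place some sphere $y'$ separating $y^+$ from $y^-$; for (ii) this uses $r-3\geq 2$. So the flip takes place in $\cF_{Y(y,y')}$. There $\varphi$ is geometric, and $\varphi_P(y)$ is the image of $y$ under a fixed homeomorphism. This proves the claim.

Call this sphere $z$. It lies in $\varphi(P)$ for every $y$-linear $P$. No sphere of $M|Y$ belongs to all of these $P$, so $z\in Q_0$.

Let $B$ be the set of boundary components of $M|Y$ which $h$ sends to sides of $z$. Let $b,c$ be distinct boundary components of $M|Y$ other than $y^\pm$. Take a $y$-linear $P$ whose ordering, read from $y^+$, begins with $b,c$. Let $e\in P$ cut off $\{y^+,b\}$, and let $f\in P$ cut off $\{y^+,b,c\}$. Since $r-2\geq 3$, the edges $y$ and $e$ are consecutive. As $\varphi$ is geometric on $\cF_{Y(y,f)}$, the edges $z$ and $h(e)$ are consecutive in $\varphi(P)$. So exactly one of the four ends next to $h(e)$ is an end of $z$. These four ends are $h(y^+)$, $h(b)$, $h(c)$ and an end of $h(f)$. Hence
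\[
|B\cap\{y^+,b,c\}|=1.
\]
There are at least three boundary components other than $y^\pm$. If $y^+\notin B$, then every pair of them would contain exactly one element of $B$, which is impossible. So $y^+\in B$, and in the same way $y^-\in B$.

Thus, for each $y\in Y$, the components $h(y^+)$ and $h(y^-)$ are the two sides of a sphere $z=z(y)$ of $Q_0$. Since $M$ and $M'$ are orientable, the two gluing maps differ by an orientation preserving homeomorphism of $S^2$, which is isotopic to the identity. After an isotopy, $h$ therefore descends to a homeomorphism from $M$ onto a piece of $M'|Q$, where $Q=Q_0\setminus\{z(y):y\in Y\}$. It sends each $y$ to $z(y)$, and the other pieces are pairs of pants. The geometric map which it defines has the required properties.
\end{proof}

\begin{lemma}\label{finite}
If $r\geq 6$, then in Lemma \ref{glue} we have $\varphi=\alpha$ on all of $X_Y$.
\end{lemma}

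\begin{proof}
Let $Y'=Y(y,y')$ be an exchange, and choose a $y$-linear $P$ containing $y'$. The cycle formed by $y$ and $P\setminus Y$ has length at least four. So it has an edge $y''$ independent of $y$. Put $Y''=Y(y,y'')$.

The restrictions of $\varphi$ and $\alpha$ to $\cF_{Y''}$ are geometric maps $\cF(M|Y'')\to\cF(M')$. They agree on $\Delta(P,e)$ for each $e\in P\setminus Y''$ other than $y$, since these triangles lie in $\cF_Y$. Also $\varphi_P(y)=\alpha_P(y)$, and $y$ is not terminal in the path $P\setminus Y''$. By Lemma \ref{unique}, applied to $M|Y''$, we get $\varphi=\alpha$ on $\cF_{Y''}$. In particular the two maps agree on $\Delta(P,y)$.

Now they agree on $\Delta(P,e)$ for every $e\in P\setminus Y'$. Lemma \ref{unique}, applied to $M|Y'$, gives $\varphi=\alpha$ on $\cF_{Y'}$.
\end{proof}

Fix a pants decomposition $P_0$, and let $D_k$ be the ball of radius $k$ about $P_0$ in $\cF(M)$. Let $X_k$ be the union of the graphs $X_Y$, over all cut systems $Y$ contained in a vertex of $D_k$. Since $\cF(M)$ is locally finite, the $X_k$ are finite. Their union is $\cF(M)$. The next statement gives Theorem \ref{T2} and the part of Theorem \ref{T3} about flip graphs.

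\begin{theorem}\label{flip}
Every edge preserving map $\cF(M)\to\cF(M')$ is geometric. If $r\geq 6$, every edge preserving map $X_k\to\cF(M')$ is the restriction of a geometric map.
\end{theorem}

\begin{proof}
Let $\varphi:X_k\to\cF(M')$ be edge preserving. For each cut system $Y$ contained in a vertex of $D_k$, let $\alpha^Y$ be the geometric map given by Lemma \ref{glue}.

Suppose that $Y$ and $Y'$ lie in the same $P\in D_k$. Both $\alpha^Y$ and $\alpha^{Y'}$ send $P$ to $\varphi(P)$, and $\alpha^Y_P(e)=\varphi_P(e)=\alpha^{Y'}_P(e)$ for each non-loop $e$. A terminal edge $e$ lies in every spanning tree, so $\Delta(P,e)\subset\cF_Y\cap\cF_{Y'}$, where both maps equal $\varphi$. By Lemma \ref{unique}, $\alpha^Y=\alpha^{Y'}$.

Two adjacent pants decompositions contain a common cut system, because the flipped edge is not a loop and so lies in a spanning tree. Since $D_k$ is connected, all the $\alpha^Y$ equal one map $\alpha$, and $\varphi=\alpha$ on $D_k$. If $r\geq 6$, then $\varphi=\alpha$ on $X_k$ by Lemma \ref{finite}. If $\varphi$ is defined on all of $\cF(M)$, then $\alpha$ does not depend on $k$, and $\varphi=\alpha$ everywhere.
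\end{proof}

If $M$ is closed, it can be a piece of $M'|Q$ only when $Q$ is empty and $M\cong M'$. This gives the last sentence of Theorem \ref{T2}.

\section{Edge Preserving Maps of $\cS(M)$ when $2n+s\geq 5$}

We keep the notation of the previous section. The next lemma is well known for $\Pi$ itself. We will need the case of a deleted vertex in Section 5.

\begin{lemma}\label{core}
Let $v$ be a vertex of $\Pi$. Every edge preserving map from $\Pi$ or from $\Pi-v$ to $\Pi$ is the restriction of an automorphism.
\end{lemma}

\begin{proof}
The graph $\Pi-v$ consists of a hexagon and three more vertices, one joined to each pair of opposite vertices of the hexagon. So any two vertices of the hexagon lie on a pentagon of $\Pi-v$. Since $\Pi$ has no triangles, our map is injective on each pentagon, and hence on the hexagon. After composing with an automorphism, we may assume that it fixes the hexagon pointwise. Distinct nonadjacent vertices have a unique common neighbour. So the map fixes the three other vertices, and then it fixes $v$ if it is defined there.
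\end{proof}

Let $Z_k$ be the subgraph of $\cS(M)$ spanned by the spheres which occur in the vertices of $X_k$. These graphs are finite, and their union is $\cS(M)$. The next statement gives Theorem \ref{T1} and the rest of Theorem \ref{T3}.

\begin{theorem}
Suppose that $\xi(M')\leq\xi(M)$. Let $Z=\cS(M)$, or let $r\geq 6$ and $Z=Z_k$. Then every edge preserving map $\lambda:Z\to\cS(M')$ is induced by a homeomorphism $M\to M'$.
\end{theorem}

\begin{proof}
Put $X=\cF(M)$ in the first case and $X=X_k$ in the second. The map $\lambda$ sends each sphere system in $Z$ to a system of the same size. So $\xi(M')=\xi(M)$, and $\varphi(P)=\lambda(P)$ is a pants decomposition for every vertex $P$ of $X$.

Consider an edge of $X$, which replaces $e\in P$ by $e'$. It lies in some $\cF_Y\subset X$. Choose an edge $f$ of the tree $P\setminus Y$ which is consecutive to $e$, and put $\sigma=P\setminus\{e,f\}$. Then $\Lk(\sigma)\cong\Pi$ lies in $Z$, and $\lambda$ maps it to $\Lk(\lambda(\sigma))$. So the latter link is not bipartite. By the list in Section 2, it is also a Petersen graph. By Lemma \ref{core}, $\lambda(e)\neq\lambda(e')$. This shows that $\varphi:X\to\cF(M')$ is edge preserving, and that $\varphi_P(e)=\lambda(e)$.

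By Theorem \ref{flip}, $\varphi(P)=h(P)\cup Q$ for some $h$ and $Q$. As the complexities are equal, $Q$ is empty and $h$ is a homeomorphism $M\to M'$. We have $\lambda(e)=\varphi_P(e)=h(e)$ whenever $e$ is a sphere of $M|Y$ for some $\cF_Y\subset X$.

Every vertex of $Z$ is of this kind. Indeed, let $e$ occur in a vertex of one of the graphs $X_Y$ which make up $X$. Then $e$ is a sphere of $M|Y$, or a sphere of $M|Y'$ for an exchange $Y'$, or a member of $Y$. In the last case it is a sphere of $M|Y(e,y')$ for any exchange $Y(e,y')$.
\end{proof}

\section{Edge Preserving Maps of $\cN(M)$ when $n\geq 3$, $s=0$}

Now let $M=M_{n,0}$ with $n\geq 3$, and let $\lambda:\cN(M)\to\cN(M)$ be edge preserving. A pants decomposition $P$ is \emph{reduced} if all its spheres are nonseparating. Then $\Gamma_P$ has no separating edges, and hence no loops. The image $\lambda(P)$ is also a reduced pants decomposition.

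\begin{lemma}\label{ns}
Let $P$ be reduced, and let $e,f\in P$.
\begin{itemize}
\item[(i)] If $e,f$ are consecutive, then so are $\lambda(e),\lambda(f)$. The link of $\sigma=P\setminus\{e,f\}$ contains at most one separating sphere, and on its other vertices $\lambda$ agrees with an isomorphism $\Lk(\sigma)\to\Lk(\lambda(\sigma))$.
\item[(ii)] The sphere $e$ has a nonseparating flip, and $\lambda$ sends each such flip to a flip of $\lambda(e)$ in $\lambda(P)$.
\item[(iii)] If $e,f$ are independent, then so are $\lambda(e),\lambda(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Collapse $e\cup f$ to a vertex of valence five. Group the five ends at this vertex according to the component of its complement which they enter. Each group has at least two members, since no sphere of $P$ separates. A sphere of $\Lk(\sigma)$ separates $M$ exactly when its partition of the five ends splits no group. So there is at most one such sphere. Thus $\lambda$ maps a copy of $\Pi$ or $\Pi-v$ to $\Lk(\lambda(\sigma))$. This link is then not bipartite, so it is a Petersen graph, and Lemma \ref{core} applies.

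(ii) Choose $f$ consecutive to $e$. The link in (i) contains $e$ and both of its flips, and $\lambda$ is injective on its nonseparating vertices.

(iii) Let $e',f'$ be nonseparating flips of $e,f$. By (ii), the $4$-cycle $e,f,e',f'$ is mapped injectively to the link of $\lambda(P\setminus\{e,f\})$. So this link is $K_{3,3}$.
\end{proof}

We say that a reduced $P$ is \emph{fixed} if $\lambda$ fixes every sphere of $P$ and every nonseparating flip in $P$.

\begin{lemma}\label{base}
After composing $\lambda$ with a homeomorphism, some reduced pants decomposition is fixed.
\end{lemma}

\begin{proof}
Choose $P$ so that $\Gamma_P$ is a cycle of length $2n-2$ with opposite vertices joined. This graph has no separating edges and no parallel edges.

Let $e,f,g$ be the three edges at a vertex. By Lemma \ref{ns}(i) their images are pairwise consecutive, so they have a common vertex or form a triangle. After a nonseparating flip of $e$, the edges $f,g$ are independent. If the images formed a triangle, then $\lambda(f),\lambda(g)$ would still share a vertex after either flip of $\lambda(e)$, which contradicts Lemma \ref{ns}(iii). So the images have a common vertex.

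Distinct vertices of $\Gamma_P$ have distinct sets of edges, and $\Gamma_{\lambda(P)}$ has as many vertices as $\Gamma_P$. Hence $\lambda|_P$ is induced by an isomorphism $\Gamma_P\to\Gamma_{\lambda(P)}$. We realize it by orientation preserving homeomorphisms of the pairs of pants, and glue these to a homeomorphism of $M$. After composing with its inverse, $\lambda$ fixes each sphere of $P$.

Let $e'$ be a nonseparating flip of some $e\in P$. Choose edges $f$ and $g$ next to $e$, one at each endpoint of $e$, whose other endpoints are distinct. This is possible since there are no parallel edges. Then $f,g$ are consecutive after one flip of $e$, and independent after the other. By Lemma \ref{ns}(ii), $\lambda(e')$ is one of the two flips. Parts (i) and (iii), applied to $(P\setminus\{e\})\cup\{e'\}$, show that $\lambda(e')=e'$.
\end{proof}

\begin{lemma}\label{step}
Let $P$ and $P'$ be adjacent reduced pants decompositions. If $P$ is fixed, then so is $P'$.
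\end{lemma}

\begin{proof}
Write $P'=(P\setminus\{e\})\cup\{e'\}$. The map $\lambda$ fixes the spheres of $P'$ and the nonseparating flips of $e'$. Let $f\in P\setminus\{e\}$. We show that it fixes the nonseparating flips of $f$ in $P'$.

If $e,f$ are independent in $P$, then $f$ has the same flips in $P$ and in $P'$.

If $e,f$ are consecutive in $P$, then $\lambda$ agrees with an automorphism of $\Lk(P\setminus\{e,f\})\cong\Pi$. This automorphism fixes $e$, $f$ and at least three of their four other neighbours, so it fixes all four. Each remaining vertex is the unique common neighbour of two of these four. So the automorphism is the identity, and the flips of $f$ in $P'$ lie in this link.

If $e,f$ are parallel in $P$, then $e',f$ are parallel in $P'$, since $P'$ has no loops. One flip of $f$ in $P'$ turns $e'$ into a loop, so it is separating. Thus $f$ has only one nonseparating flip in $P'$, and $\lambda$ fixes it by Lemma \ref{ns}(ii).
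\end{proof}

\begin{theorem}
The map $\lambda$ is induced by a homeomorphism of $M$.
\end{theorem}

\begin{proof}
Let $Y$ be a cut system and let $y\in Y$. A sphere of $M|Y$ which separates $y^+$ from $y^-$ is nonseparating in $M$. So the $y$-linear pants decompositions are reduced. By Lemma \ref{linear}(i) and (ii), the reduced vertices of $\cF_Y$ span a connected subgraph. For an exchange $Y(y,y')$, some $y$-linear pants decomposition contains both $Y$ and $Y(y,y')$.

Any two cut systems are related by a sequence of exchanges. For two cut systems in one pants decomposition, this is the exchange property of spanning trees. The general case follows because $\cF(M)$ is connected and adjacent pants decompositions contain a common cut system.

So the reduced pants decompositions span a connected subgraph of $\cF(M)$. By Lemmas \ref{base} and \ref{step}, after composing $\lambda$ with a homeomorphism, all of them are fixed. Every nonseparating sphere lies in a cut system, and hence in a reduced pants decomposition. So the composition is the identity. This also proves Theorem \ref{T4}.
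\end{proof}

\end{document}
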